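\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lead}{lead}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\npool}{n_{\mathrm{pool}}}

\begin{document}

\title{SEL-QFL: Private Selectors for Provably Near-Optimal Quantum Federated Learning under Label Skew}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Personalized quantum federated learning (QFL) adapts a jointly trained quantum neural network to clients whose class ratios differ. The recent PAS-QFL framework appends a client-specific head to a shared ansatz and reports higher Macro-F1 than fixed-ansatz baselines. However, it gives no guarantee, and it is unclear how much better heads could gain. In this paper, we propose SEL-QFL, which moves the private layer in front of the shared circuit and reduces it to a selector of $O(\log(1/\epsilon))$ qubits for a fixed number of classes. We prove that after one communication round, every client is within $\epsilon$ plus a vanishing sampling error of the best Macro-F1 in a chosen model family. The family may contain every model that PAS-QFL can produce, or every quantum measurement. We also prove that no improvement of the ansatz pool, selection rule, or optimizer gives PAS-QFL this property. For single-shot prediction and any three distinct class ratios, there are binary angle-encoded tasks on $n$ qubits where every shared circuit followed by private heads of up to $2^n/n$ gates loses a constant in Macro-F1. Two clients, in contrast, need only $O(\log(1/\epsilon))$ gates per head. Thus, the position of the private layer changes its required size from constant to exponential. All results are analytical.
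\end{abstract}

\section{Introduction}

Quantum federated learning (QFL) allows clients with small quantum processors to train a quantum neural network (QNN) together while their data stay local~\cite{chen}. The clients rarely see the same distribution. A basic form of heterogeneity is \emph{label skew}, in which each class looks the same everywhere but occurs at different rates. Accuracy is misleading in this setting, so models are usually compared by Macro-F1.

Personalized QFL handles label skew by splitting the QNN into a shared part and a private part. PAS-QFL, proposed by Wu and Li~\cite{pas}, places a shared ansatz first and a private head after it. It chooses both from a pool by training each candidate on its own. In simulations with class ratios from $1{:}9$ to $9{:}1$, it improves average Macro-F1 over fixed-structure baselines in most settings. This comparison does not tell us how far the result is from the best achievable Macro-F1, or whether a larger pool would close the gap.

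The classical analogy suggests that small heads should suffice. A classical model can share a likelihood ratio and leave only a threshold to each client. In the quantum case, however, the optimal measurement rotates with the class ratio, as we show in Section~\ref{sec:motivation}. The shared circuit must therefore prepare for several incompatible measurements without knowing which one will follow. We find that with three clients it can save almost none of their work.

We propose \textbf{SEL-QFL}, a \textbf{sel}ector-based framework for \textbf{QFL} that avoids this obstacle by reversing the order of the layers. Each client prepares a short private bit string, and the shared circuit reads it to choose among a few branches. The server builds the branches from class-wise statistics pooled over all clients. Our contributions are as follows.
\begin{itemize}
\item We prove that SEL-QFL gives every client near-optimal Macro-F1 in one round. With $C$ classes it needs $O(\epsilon^{-(C-1)/2})$ branches, independently of the numbers of clients and qubits (Theorem~\ref{thm:upper}).
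\item We prove that on some binary single-shot tasks with three clients, SEL-QFL exceeds every shared-then-private model by a constant, even if its heads have $2^n/n$ gates (Theorem~\ref{thm:lower} and Corollary~\ref{cor:gap}).
\item We show that this separation needs three clients, and that its gate bound is tight for these tasks up to a factor $O(n)$ (Section~\ref{sec:sharp}).
\end{itemize}

\section{Related Work}

One line of work personalizes the QNN. Shi \emph{et al.}\ keep a fixed private layer~\cite{shi}, PAS-QFL selects its structure~\cite{pas}, and vFedProtoQNAS searches over whole local circuits while exchanging class prototypes~\cite{son}. Their advantages are established empirically. Zhao gives a one-round method that combines locally trained channels into a global model~\cite{zhao}. In contrast, SEL-QFL competes with each client's own best classifier in Macro-F1. Its design uses known ideas: letting clients choose among a few models~\cite{mansour}, correcting for class priors~\cite{saerens}, reducing F-measures to weighted errors~\cite{koyejo}, learning from class-mean states~\cite{banchi}, and Dudley's approximation of convex bodies~\cite{dudley}.

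A second line studies what must be stored before a measurement is chosen. Ballester, Wehner, and Winter found a gap between two and three encoding bases for the exact computation of Boolean functions~\cite{bww}, and Bluhm, Rauber, and Wolf treat general measurement sets~\cite{bluhm}. Van Luijk and Wilming show that the optimal tests for all priors generate the minimal sufficient algebra of two states~\cite{vlw}. Closest to our lower bound, Wolff \emph{et al.}~\cite{wolff} and Song and Zong~\cite{song} use quantum expanders to build ensembles that lose mutual information under compression, the latter with only two classes. These results require keeping almost all $n$ qubits, which the heads of PAS-QFL already do. We instead show that heads of limited description length need $\Omega(2^n)$ qubits, even for product-state data and three priors. Our proof reduces to a bound on programmable processors, in the spirit of~\cite{kubicki}. It uses expanders to certify entanglement, as in~\cite{aharonov}, and ends with Nayak's entropy argument~\cite{nayak}.

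\section{Motivation and Problem Statement}\label{sec:motivation}

We consider $N$ clients and classes $0,\dots,C-1$. Client $i$ has a class prior $\pi^i$ whose entries are at least $q>0$. Given the class, inputs are independent and have the same law at every client. They are angle encoded on $n$ qubits as $\ket{x}=\bigotimes_l R_y(x_l)\ket0$, and $\rho_c$ is the mean of $\proj{x}$ over class $c$.

For a classifier $h$, let $R_{ac}$ be the probability that it predicts $c$ on an input of class $a$. Its population Macro-F1 is
\begin{equation}\label{eq:F}
F(\pi,h)=\frac1C\sum_c\frac{2\pi_cR_{cc}}{\pi_c+\sum_a\pi_aR_{ac}}.
\end{equation}
Each client is scored under its own prior. If all clients were scored on balanced data, one model would be optimal for all of them.

A \emph{$T$-shot} classifier is a measurement on $\ket{x}^{\otimes T}$. This includes running a noisy QNN $T$ times and applying any rule to the outcomes. We write $F^*(\pi)$ for the optimum over single-shot classifiers. For $C=2$, a single-shot classifier is a Hermitian $A$ with $\|A\|\le1$ that predicts class $0$ with probability $(1+\langle x|A|x\rangle)/2$. The next lemma relates Macro-F1 to a Helstrom problem~\cite{watrous}.

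\begin{lemma}\label{lem:linear}
Let $C=2$ and $\ell=1-F^*(\pi)$. There are weights with $|w_c-\pi_c|\le2\ell\pi_c$ such that $W=w_0\rho_0-w_1\rho_1$ satisfies, for all $A$,
\[
F^*(\pi)-F(\pi,A)\ge\tfrac12\big(\|W\|_1-\tr WA\big).
\]
\end{lemma}
\begin{IEEEproof}
The two error masses are $e_0=\pi_0\tr\rho_0(I-A)/2$ and $e_1=\pi_1\tr\rho_1(I+A)/2$. Put $e=e_0+e_1$ and $u=\pi_1-\pi_0+e_0-e_1$. The two F1 scores are $1-e/(1\pm u)$, with $1+u\ge\pi_1$ and $1-u\ge\pi_0$. Hence
\begin{equation}\label{eq:binary}
1-F(\pi,A)=\frac{e}{1-u^2}\le\frac{e}{\pi_0\pi_1}.
\end{equation}
The function $Q(A)=e+\ell u^2-\ell$ equals $(1-u^2)(F^*-F)$. It is convex and nonnegative, and it vanishes at an optimal $A^*$. Its linearization at $A^*$ is $\frac12\tr W(A^*-A)$, where $w_0=\pi_0(1+2\ell u^*)$ and $w_1=\pi_1(1-2\ell u^*)$. By first-order optimality this is nonnegative for all $A$, so $\tr WA^*=\|W\|_1$. By convexity it is at most $Q(A)$, and $Q(A)\le F^*-F$.
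\end{IEEEproof}

If $\rho_0$ and $\rho_1$ commute, one shared measurement and a private threshold serve every prior. For the qubit states $\frac12(I\pm rZ+\mu X)$, however, $W$ is proportional to $tI+rZ+t\mu X$ with $t=(w_0-w_1)/(w_0+w_1)$. The optimal axis then depends on the class ratio, which supports the use of private \emph{quantum} layers.

We call a model \emph{head-last} if it applies a common channel $\Lambda$ and then a private measurement, the \emph{head}. A head includes the private circuit and the classical decoding. For $C=2$ it is a Hermitian $B_i$ with $\|B_i\|\le1$, and client $i$ obtains the classifier $\Lambda^\dagger(B_i)$. PAS-QFL is head-last with a unitary $\Lambda$. Our goal is near-optimal Macro-F1 for every client with a small private layer, and we ask whether head-last models can reach it.

\section{SEL-QFL Design}

\textbf{Overview.}
The model of client $i$ is
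\[
S\circ\big(P_i\otimes U_{\mathrm{enc}}(x)\big).
\]
The private layer $P_i$ consists of $X$ gates that write an index $k_i$ on $\lceil\log_2K\rceil$ selector qubits. The shared circuit $S$ is the same for all clients and applies the branch $h_k$ when the selector holds $k$. Since the selector is a basis state, a device can execute the chosen branch alone. The branches come from a \emph{library} $\mathcal H$ of classifiers. SEL-QFL pools class-wise statistics, selects $K$ branches at the server, and lets each client set its selector.

\subsection{Class-Wise Aggregation}

Under label skew, the matrix $R$ of a classifier is the same at every client, so all data can be used to estimate it. We support two kinds of library.
\begin{itemize}
\item \textbf{Finite library.} $\mathcal H$ is a finite set of classifiers, fixed independently of the samples used here and behaving alike on all devices. Clients upload class-wise prediction counts. The server sums and normalizes them to obtain $\hat R$.
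\item \textbf{Circuit library.} $\mathcal H$ is any compact set of $T$-shot classifiers. Clients upload their class counts and the class-wise sums of $\proj{x}^{\otimes T}$, computed classically. The server forms the class means and computes $\hat R$ from them.
\end{itemize}
In both cases $\hat R$ is a stochastic matrix, and $\hat F$ denotes~\eqref{eq:F} evaluated at $\hat R$.

\subsection{Shared Branch Selection}

We describe a prior by $z_c=\ln(\pi_c/\pi_0)$ for $1\le c<C$. Then $z\in[-L,L]^{C-1}$ with $L=\ln(1/q)$. The server takes a finite subset $\mathcal Z$ of this cube that is $\epsilon/2$-dense in Euclidean norm. For each $z\in\mathcal Z$, it finds $h_z\in\arg\max_{h\in\mathcal H}\hat F(z,h)$ and computes
\[
\psi(z)=z+\nabla\hat F(z,h_z),
\]
where the gradient holds the classifier fixed. By Lemma~\ref{lem:smooth} below, $\psi(z)$ lies in $[-L-\frac12,L+\frac12]^{C-1}$. The server divides this larger cube into $J^{C-1}$ equal cells, with
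\[
J=\Big\lceil(2L+1)\sqrt{(C-1)/\epsilon}\,\Big\rceil.
\]
It keeps one $h_z$ from each occupied cell. These are the branches $h_1,\dots,h_K$, and $K\le J^{C-1}$.

\subsection{Client-Specific Selector}

The server broadcasts the branches and their matrices $\hat R$. Client $i$ forms a positive estimate $\hat\pi^i$ of its prior and sets
\[
k_i\in\arg\max_k\hat F(\hat\pi^i,h_k).
\]
This step involves no circuit training and no further communication.

\section{Evaluation}

We evaluate SEL-QFL by proof and report no simulations. We first bound its distance from the optimum, then compare it with all head-last models, and finally examine the limits of that comparison. Below, $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_1$ and $\|\cdot\|_2$ are Schatten norms.

\subsection{Overall Performance}

\begin{theorem}\label{thm:upper}
Suppose the clients together hold at least $\npool$ samples of each class. With probability at least $1-\delta$ given the labels, every client satisfies
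\[
F(\pi^i,h_{k_i})\ge\max_{h\in\mathcal H}F(\pi^i,h)-\epsilon-2\Delta-\Delta_i.
\]
Here $\Delta_i=\max_c|\ln(\hat\pi^i_c/\pi^i_c)|$. For a finite library,
\[
\Delta=6\sqrt{\frac{\ln(2C^2|\mathcal H|/\delta)}{q\,\npool}},
\]
and for a circuit library,
\[
\Delta=\frac{3}{2q}\sqrt{\frac{(T+1)^n}{\npool}}\Big(1+\sqrt{\ln(C/\delta)}\Big).
\]
\end{theorem}

The complexity of the library is thus paid for by the pooled sample. Local data enter only through $\Delta_i$, which is zero for known class ratios and vanishes as the local sample grows.

The theorem gives a direct comparison with PAS-QFL. Let $\mathcal H$ contain all shared-private pairs from its pool, with all parameter values. Then each client matches, up to the stated error, the best model that any selection rule and optimizer could have given it, using a circuit from the same pool. If $\mathcal H$ contains all single-shot classifiers, each client approaches $F^*(\pi^i)$.

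The proof rests on a curvature bound that holds for every classifier.

\begin{lemma}\label{lem:smooth}
For a fixed stochastic matrix $R$, we have $\|\nabla F(z)\|\le\frac12$, the function $F(z)+\|z\|^2/4$ is convex, and $|F(\pi)-F(\pi')|\le\frac12\max_c|\ln(\pi_c/\pi'_c)|$.
\end{lemma}
\begin{IEEEproof}
The $c$-th summand of~\eqref{eq:F} is $\frac{2R_{cc}}{1+R_{cc}}\sigma_c$, where $\sigma$ is the probability vector proportional to $((\mathbf 1_{a=c}+R_{ac})\pi_a)_a$. The prefactor lies in $[0,1]$. Along the path $\pi_a(t)\propto\pi_ae^{tv_a}$,
\begin{align*}
\sigma_c'&=\sigma_c(v_c-\mathbb E_\sigma v),\\
\sigma_c''&=\sigma_c\big[(v_c-\mathbb E_\sigma v)^2-\mathrm{Var}_\sigma v\big].
\end{align*}
With $\Omega=\max v-\min v$, this gives $|F'|\le\Omega/4$ and $F''\ge-\Omega^2/4$. A unit direction in $z$ has $v_0=0$ and $\Omega\le\sqrt2$, which proves the first two claims. Taking $v_c=\ln(\pi'_c/\pi_c)$ proves the third.
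\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
\emph{Branches.} Let $z,z'\in\mathcal Z$ belong to the same cell, where $h_{z'}$ was kept. Put $g_h(z)=\hat F(z,h)+\|z\|^2/4$, $v=\psi(z)-z/2$, and $v'=\psi(z')-z'/2$. Then $v=\nabla g_{h_z}(z)$ and $v'=\nabla g_{h_{z'}}(z')$. Convexity and the optimality of $h_{z'}$ at $z'$ give
\begin{align*}
g_{h_{z'}}(z)&\ge g_{h_z}(z')+\langle v',z-z'\rangle\\
&\ge g_{h_z}(z)-\langle v-v',z-z'\rangle.
\end{align*}
Since $\langle a,b\rangle\le\frac12\|a+b/2\|^2$, the loss is at most $\frac12\|\psi(z)-\psi(z')\|^2\le\epsilon/2$. Moving from $\mathcal Z$ to any point of the cube costs another $\epsilon/2$ by the gradient bound. Hence some branch is $\epsilon$-optimal for $\hat F$ at each $\pi^i$. Choosing the branch with $\hat\pi^i$ costs at most $\Delta_i$ by Lemma~\ref{lem:smooth}. It remains to show that $|\hat F-F|\le\Delta$ for all $h\in\mathcal H$ and all priors with entries at least $q$.

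\emph{Estimation.} The $c$-th summand is $F_c=2R_{cc}/(1+s_c)$, where $s_c=\sum_a(\pi_a/\pi_c)R_{ac}$. We have
\[
\hat F_c-F_c=\frac{2(\hat R_{cc}-R_{cc})+\hat F_c(s_c-\hat s_c)}{1+s_c}.
\]
As $\hat F_c\le1$ and $\sum_a\pi_a/\pi_c\le1/q$,
\begin{align}
|\hat F_c-F_c|&\le\frac{3}{1+s_c}\sum_a\frac{\pi_a}{\pi_c}|\hat R_{ac}-R_{ac}|\label{eq:sens}\\
&\le\frac3q\max_a|\hat R_{ac}-R_{ac}|.\label{eq:lip}
\end{align}

For a finite library, let $\xi=\ln(2C^2|\mathcal H|/\delta)/\npool$. By Bernstein's inequality and a union bound, all entries satisfy $|\hat R_{ac}-R_{ac}|\le\sqrt{2R_{ac}\xi}+\xi$ with probability at least $1-\delta$. By Cauchy--Schwarz, the sum in~\eqref{eq:sens} is at most $\sqrt{2\xi s_c/q}+\xi/q$. Since $\sqrt{s_c}/(1+s_c)\le\frac12$, the error is at most $6\sqrt{\xi/q}$ when $\xi\le q$. Otherwise that bound is trivial.

For a circuit library, the states $\ket{x}^{\otimes T}$ lie in a tensor product of $n$ symmetric subspaces, of total dimension $(T+1)^n$. A class mean of $j$ samples has expected squared $\|\cdot\|_2$ error at most $1/j$. Changing one sample moves it by at most $\sqrt2/j$. By McDiarmid's inequality, all class means have error at most $(1+\sqrt{\ln(C/\delta)})/\sqrt{\npool}$ with probability at least $1-\delta$. The error of any measurement probability is at most half the trace-norm error, and $\|\cdot\|_1\le(T+1)^{n/2}\|\cdot\|_2$. Now apply~\eqref{eq:lip}.
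\end{IEEEproof}

Theorem~\ref{thm:upper} assumes that the server solves its maximization. For a finite library this is a table search. For two classes and all $T$-shot classifiers, it is a bisection over convex problems, since~\eqref{eq:binary} makes the superlevel sets of $\hat F$ convex. For five qubits and $T=1$, these involve $32\times32$ matrices. We claim no efficient algorithm for general circuit libraries.

\subsection{Effect of Placing the Private Layer Last}

We next show that head-last models cannot match Theorem~\ref{thm:upper}. The shared channel may have any size, use any ancillas, and depend on the task and on all three priors.

\begin{theorem}\label{thm:lower}
Fix three distinct positive priors $\pi^1,\pi^2,\pi^3$ on two classes and an integer $\kappa\ge1$. There is $\gamma>0$ such that the following holds for all sufficiently large $n$. Let $\mathcal P$ be any pool of at most $2^{\kappa2^n}$ heads on $m\le\kappa2^n$ qubits. Then there is an angle-encoded task on $n$ qubits for which every channel $\Lambda$ and all $B_1,B_2,B_3\in\mathcal P$ satisfy
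\[
\max_i\big[F^*(\pi^i)-F(\pi^i,\Lambda^\dagger(B_i))\big]\ge\gamma.
\]
\end{theorem}

The idea is to hide a long random table in the task. Serving three priors forces the shared channel to stay coherent. A coherent channel cannot learn which entry of the table is needed, so it must pass most of the table to the heads.

\textbf{The tasks.}
Let $k=n-1$, $d=2^k$, and $\kappa'=8\kappa+2$. For $y\in\{0,1\}^k$, define
\[
g(y)=\Big(y_1,\ \sum_ly_l\bmod4,\ \sum_{l<k}y_ly_{l+1}\bmod2\Big).
\]
Fix an injection $\lambda:(\mathbb Z_2\times\mathbb Z_4\times\mathbb Z_2)\times\{0,1\}^{\kappa'}\to[0,1]$, independent of $n$. Let $H$ be the Hadamard transform on $k$ qubits. For a table $f:\{0,1\}^k\to\{0,1\}^{\kappa'}$, put
\begin{align*}
G_0&=\sum_y\lambda(g(y),f(y))\proj{y},\\
G_1&=\sum_y\lambda(g(y),0)\,H\proj{y}H.
\end{align*}
For constants $0<\eta\le\mu<\frac12$ and $r=\sqrt{1-4\mu^2}$, the class means are
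\begin{equation}\label{eq:task}
\rho_c=\frac{I+(-1)^crZ\otimes I+X\otimes(\mu I+\eta G_c)}{2d}.
\end{equation}
In the product eigenbasis of $G_c$, this is a uniform mixture of basis states, each tensored with a real qubit state of Bloch length at most one. So $\rho_c$ is a mixture of real product states, and angle encoding realizes it.

\textbf{Two lemmas.}
Let $\Phi=\mathrm{diag}(1,\sqrt{-1})^{\otimes k}$, and let $\Gamma$ be the product of CZ gates on the pairs $(l,l+1)$. Define
\[
\mathcal U=\{Z_1,\ \Phi,\ \Gamma,\ X_1,\ H\Gamma H\}.
\]
These matrices are symmetric. The first three are functions of $G_0$ and the last two are functions of $G_1$, through functions that do not depend on $f$. They form a quantum expander of Margulis type~\cite{gross}. Other shallow Clifford expanders are known~\cite{anshu}, but we need generators diagonal in these two bases. The proof adapts the ping-pong argument used by Shalom~\cite{shalom}.

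\begin{lemma}\label{lem:expander}
Let $Y$ act on a $k$-qubit register $\mathsf R$ and any other system. If $\|UYU^\dagger-Y\|_2\le\alpha$ for all $U\in\mathcal U$ acting on $\mathsf R$, then $\|Y-I\otimes\frac1d\tr_{\mathsf R}Y\|_2\le22\alpha$.
\end{lemma}
\begin{IEEEproof}
Expand $Y=\sum_{a,b\in\mathbb F_2^k}X^aZ^b\otimes Y_{ab}$. For a set $\mathcal S$ of labels $(a,b)$, let $\|Y_{\mathcal S}\|_2$ be the norm of the corresponding part of the sum. Put $a^\sharp_l=a_{l-1}+a_{l+1}$, with $a_0=a_{k+1}=0$. Up to phases, conjugation by $\Phi$, $\Gamma$, and $H\Gamma H$ sends $(a,b)$ to
\[
(a,b+a),\qquad(a,b+a^\sharp),\qquad(a+b^\sharp,b),
\]
respectively. If one of these maps sends $\mathcal S$ into $\mathcal S'$, then $\|Y_{\mathcal S}\|_2\le\|Y_{\mathcal S'}\|_2+\alpha$. Conjugation by $Z_1$ negates the terms with $a_1=1$, and conjugation by $X_1$ negates those with $b_1=1$. So the set $\mathcal E$ of labels with $a_1=1$ or $b_1=1$ has $\|Y_{\mathcal E}\|_2\le\alpha$.

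Let $\lead(a)$ be the position of the first one in $a$, with $\lead(0)=\infty$. If $2\le\lead(a)<\infty$, then $\lead(a^\sharp)=\lead(a)-1$. Split the nonzero labels into $\mathcal S_1,\mathcal S_2,\mathcal S_3$ according to whether $\lead(a)$ is less than, equal to, or greater than $\lead(b)$. Write $y_j=\|Y_{\mathcal S_j}\|_2$.

The map of $\Gamma$ sends $(\mathcal S_1\cup\mathcal S_2)\setminus\mathcal E$ into $\mathcal S_3$. The map of $H\Gamma H$ sends $\mathcal S_3\setminus\mathcal E$ into $\mathcal S_1$, and that of $\Phi$ sends $\mathcal S_1$ into $\mathcal S_2$. Therefore
\[
\sqrt{y_1^2+y_2^2}\le y_3+2\alpha,\quad y_3\le y_1+2\alpha,\quad y_1\le y_2+\alpha.
\]
It follows that $y_2^2\le8\alpha y_1+16\alpha^2\le8\alpha y_2+24\alpha^2$. Thus $y_2\le11\alpha$, $y_1\le12\alpha$, and $y_3\le14\alpha$. Finally, $11^2+12^2+14^2<22^2$.
\end{IEEEproof}

\begin{lemma}\label{lem:program}
Let $\beta_0,\beta_1$ be Hermitian operators on an $m$-qubit register $\mathsf B$. Let $\mathcal F$ be a nonempty set of tables, each having an isometry $V_f:\mathbb C^d\to\mathsf B\otimes\mathsf E$ with
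\[
\|\beta_cV_f-V_fG_c\|_2\le\zeta\sqrt d\qquad(c=0,1).
\]
If $\zeta$ is below a positive constant depending only on $\lambda$, then $\log_2|\mathcal F|\le m+d$.
\end{lemma}
\begin{IEEEproof}
Implied constants depend only on $\lambda$. Let $[x]$ be a value of $\lambda$ nearest to $x\in\mathbb R$. If $\phi$ maps the values of $\lambda$ to the unit circle, then $|\phi([x])-\phi(v)|=O(|x-v|)$ for every such value $v$. Expanding $V_f$ in eigenbases of $\beta_c$ and $G_c$ gives
\[
\|\phi([\beta_c])V_f-V_f\phi(G_c)\|_2=O(\zeta\sqrt d).
\]
So each $U\in\mathcal U$ has a unitary $\tilde U$ on $\mathsf B$, independent of $f$, with $\|\tilde UV_f-V_fU\|_2=O(\zeta\sqrt d)$. Also, by Markov's inequality, measuring $[\beta_0]$ on $V_f\ket y$ reveals $f(y)$ with error probability $O(\zeta^2)$ on average over $y$.

Introduce a register $\mathsf F$ holding $f$, and define
\[
\ket{\Psi_y}=\sum_{f\in\mathcal F}\frac{\ket f_{\mathsf F}\otimes V_f\ket y}{\sqrt{|\mathcal F|}},\qquad
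\ket\Psi=\sum_y\frac{\ket y_{\mathsf R}\ket{\Psi_y}}{\sqrt d}.
\]
Let $\omega_y$ and $\omega$ be their reduced states after tracing out $\mathsf B$. Because $U$ is symmetric, $\|\tilde U_{\mathsf B}\Psi-U_{\mathsf R}\Psi\|=O(\zeta)$. Hence $\|U\omega U^\dagger-\omega\|_1=O(\zeta)$.

The Powers--St{\o}rmer inequality states that $\|\sqrt\omega-\sqrt{\omega'}\|_2^2\le\|\omega-\omega'\|_1$~\cite{watrous}. Together with Lemma~\ref{lem:expander}, it gives $\|\sqrt\omega-I\otimes\Sigma\|_2=O(\sqrt\zeta)$ for $\Sigma=\frac1d\tr_{\mathsf R}\sqrt\omega$. Both $\sqrt\omega$ and $I\otimes\Sigma$ have $\|\cdot\|_2$ norm at most one, so Cauchy--Schwarz gives $\|\omega-I\otimes\Sigma^2\|_1=O(\sqrt\zeta)$. Dephasing $\mathsf R$ yields $\frac1d\sum_y\|\omega_y-d\,\Sigma^2\|_1=O(\sqrt\zeta)$. If $y_0$ indexes the smallest term, then
\[
\frac1d\sum_y\|\omega_y-\omega_{y_0}\|_1=O(\sqrt\zeta).
\]

By Uhlmann's theorem and the Fuchs--van de Graaf inequality~\cite{watrous}, there are unitaries $\Upsilon_y$ on $\mathsf B$ with $\|\Upsilon_y\Psi_{y_0}-\Psi_y\|^2\le\|\omega_y-\omega_{y_0}\|_1$. They do not depend on $f$.

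Now draw $f$ uniformly from $\mathcal F$ and keep the $\mathsf B$ part of $V_f\ket{y_0}$. Applying $\Upsilon_y$ and measuring $[\beta_0]$ recovers $f(y)$ with error probability $p=O(\sqrt\zeta)$, averaged over $f$ and $y$. Write $\mathrm H$ for entropy in bits and $h_2$ for binary entropy. The Holevo bound, strong subadditivity, and Fano's inequality with concavity give
\begin{align*}
\log_2|\mathcal F|-m&\le \mathrm H(f|\mathsf B)\le\sum_y\mathrm H(f(y)|\mathsf B)\\
&\le d\,\big(h_2(p)+p\kappa'\big).
\end{align*}
The last expression is at most $d$ when $\zeta$ is small.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
Implied constants depend only on the priors and $\kappa$.

\emph{Step 1: the optimal measurements.}
Apply Lemma~\ref{lem:linear} to client $i$, obtaining $W_i$ and $t_i=(w_0-w_1)/(w_0+w_1)$. Measuring $Z\otimes I$ has error $(1-r)/2$. By~\eqref{eq:binary}, as $\mu\to0$ we have $\ell\to0$ and $t_i\to\pi^i_0-\pi^i_1$, uniformly in $n$, $f$, and $\eta$. Fix $\mu$ so small that $w_0+w_1\ge\frac12$ and the $t_i$ always lie in three fixed disjoint closed intervals $\mathcal I_i\subset(-r,r)$. With $\nu=\mu/r$, \eqref{eq:task} gives
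\begin{align*}
W_i&=\frac{w_0+w_1}{2d}\big[t_iI+r(Z\otimes I+X\otimes M_i)\big],\\
M_i&=\nu t_iI+\frac{\eta}{2r}\big[G_0-G_1+t_i(G_0+G_1)\big].
\end{align*}
The square of $Z\otimes I+X\otimes M_i$ is $I\otimes(I+M_i^2)\ge I$, and $|t_i|<r$. Hence $|W_i|\ge c_0I/d$ for a constant $c_0>0$, and
\[
A_i:=\operatorname{sign}W_i=Z\otimes\cos\Theta_i+X\otimes\sin\Theta_i,
\]
where $\Theta_i=\arctan M_i$.

\emph{Step 2: three measurements determine $G_0$ and $G_1$.}
In operator norm, $\Theta_i=\theta_iI+\eta D_i+O(\eta^2)$, where $\theta_i=\arctan(\nu t_i)$ and
\[
D_i=\frac{G_0-G_1+t_i(G_0+G_1)}{2r(1+\nu^2t_i^2)}.
\]
Multiplying out gives, for $j=2,3$,
\begin{multline}\label{eq:anti}
\tfrac12(A_1A_j+A_jA_1)=\cos(\theta_1-\theta_j)I\\
-\eta\sin(\theta_1-\theta_j)\,I\otimes(D_1-D_j)+O(\eta^2).
\end{multline}
The points $(1,t_i)/(1+\nu^2t_i^2)$ are distinct and lie on the ellipse $x^2+\nu^2y^2=x$, so they are not collinear. Thus $G_0$ and $G_1$ are real linear combinations of $D_1-D_2$ and $D_1-D_3$. By compactness of the $\mathcal I_i$, the coefficients are bounded and the sines are bounded away from zero.

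Solving~\eqref{eq:anti}, we obtain polynomials $p_0,p_1$ with
\begin{equation}\label{eq:poly}
\|p_c(A_1,A_2,A_3)-I\otimes G_c\|=O(\eta).
\end{equation}
Each is a real combination of the identity and the two anticommutators, with coefficients $O(1/\eta)$. Rounding each $t_i$ to a fixed $\eta^2$-net of $\mathcal I_i$ changes the right side of~\eqref{eq:anti} by $O(\eta^2)$. We may therefore take $(p_0,p_1)$ from a fixed list of $O(\eta^{-6})$ pairs.

\emph{Step 3: good heads simulate $G_0$ and $G_1$.}
Set $\gamma=\eta^4$. Suppose that $\Lambda$ and $B_1,B_2,B_3$ give all three clients a loss below $\gamma$ on the task of $f$. Let $V$ be a Stinespring isometry of $\Lambda$, so that $\Lambda^\dagger(B_i)=V^\dagger B_iV$. Using $B_i^2\le I$, $A_i|W_i|=W_i$, and Lemma~\ref{lem:linear},
\begin{multline*}
\big\|(B_iV-VA_i)|W_i|^{1/2}\big\|_2^2\\
\le2\big(\|W_i\|_1-\tr W_iV^\dagger B_iV\big)<4\gamma.
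\end{multline*}
By Step~1, $\|B_iV-VA_i\|_2=O(\eta^2\sqrt d)$. The same bound holds for products, because
\[
B_iB_jV-VA_iA_j=B_i(B_jV-VA_j)+(B_iV-VA_i)A_j.
\]
Let $\beta_c=p_c(B_1,B_2,B_3)$, which is Hermitian. Then~\eqref{eq:poly} gives $\|\beta_cV-V(I\otimes G_c)\|_2=O(\eta\sqrt d)$. Fixing the first input qubit to $\ket0$ yields an isometry $V_f$ as in Lemma~\ref{lem:program}, with $\zeta=O(\eta)$. Fix $\eta$ small enough for that lemma to apply.

\emph{Step 4: counting.}
The pair $(\beta_0,\beta_1)$ is determined by the three heads and by $(p_0,p_1)$. Each such pair serves at most $2^{m+d}$ tables. Since $2^n=2d$, the number of tables for which all three losses can be below $\gamma$ is at most
\[
|\mathcal P|^3\cdot O(\eta^{-6})\cdot2^{m+d}\le O(\eta^{-6})\,2^{(8\kappa+1)d}.
\]
There are $2^{(8\kappa+2)d}$ tables. For large $n$, all but an $O(2^{-d})$ fraction of them satisfy the theorem.
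\end{IEEEproof}

The theorem extends to heads with continuous parameters.

\begin{corollary}\label{cor:gap}
Let $C=2$, and let three of the $N$ clients have distinct priors. Allow each head $2^n/n$ arbitrary two-qubit gates, followed by a measurement of $n$ qubits and an arbitrary Boolean decoder. There is $\gamma'>0$, depending only on those three priors, with the following property. For every large $n$, there is an $n$-qubit angle-encoded task on which every such single-shot head-last model has average Macro-F1 at most
\[
\frac1N\sum_iF^*(\pi^i)-\frac{\gamma'}{N}.
\]
On that task, SEL-QFL with the library of all single-shot classifiers exceeds every such model by $\gamma'/(2N)$ with probability at least $1-\delta$, whenever $\epsilon+2\Delta+\max_i\Delta_i\le\gamma'/(2N)$.
\end{corollary}
\begin{IEEEproof}
Let $s=\lfloor2^n/n\rfloor$, and absorb any fresh ancillas into $\Lambda$. The three heads touch at most $m=6s+3n$ qubits. Discard the others and relabel. For a constant $\alpha>0$, round each gate to a net of operator-norm accuracy $\alpha/s$. Counting gates, their positions, the measured qubits, and the decoders leaves at most $2^{O(s\log(s/\alpha))+O(n^2)+2^n}$ heads. There is an absolute $\kappa$ such that, for any fixed $\alpha$ and large $n$, both $m$ and this exponent are at most $\kappa2^n$.

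Apply Theorem~\ref{thm:lower} to this pool. Rounding moves a head by at most $2\alpha$, so by~\eqref{eq:lip} a small enough $\alpha$ changes the three scores by at most $\gamma/2$. No client can exceed its $F^*$, which proves the first claim with $\gamma'=\gamma/2$. Theorem~\ref{thm:upper} gives the second.
\end{IEEEproof}

For large $n$, the corollary covers PAS-QFL with any pool of polynomial-size ansatzes, however they are selected and trained. For fixed priors and $N$, the selector that beats it has a size independent of $n$.

\subsection{Effect of the Number of Clients and the Head Size}\label{sec:sharp}

Three clients are necessary for the separation. As in~\cite{bww}, two measurements can share a single qubit.

\begin{proposition}
For $C=2$, $N=2$, and any task, there is a single-shot head-last model whose heads have at most $s$ gates and whose Macro-F1 loss is $O(2^{-s}/q)$ for both clients.
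\end{proposition}
\begin{IEEEproof}
Let $A_1,A_2$ be optimal. Append an ancilla in state $\ket0$ and replace $A_i$ by the reflection $Z\otimes A_i+X\otimes\sqrt{I-A_i^2}$. This preserves the outcome probabilities. By Jordan's lemma, the space splits into orthogonal common invariant subspaces of dimension at most two. Each embeds in a qubit on which the reflections act as $Z$ and $\cos\varphi\,Z+\sin\varphi\,X$, for some $\varphi\in[0,2\pi)$.

The shared channel measures the subspace and outputs this qubit with the first $s$ binary digits of $\varphi/2\pi$. Client~1 measures $Z$. Client~2 first undoes the rotation with $s$ controlled-$R_y$ gates. Its observable is within $2\pi\,2^{-s}$ of $A_2$, and~\eqref{eq:lip} applies.
\end{IEEEproof}

The gate bound is also nearly tight for the tasks in~\eqref{eq:task}. Since $W_i$ is invertible, Lemma~\ref{lem:linear} shows that $A_i$ is the optimal classifier. It is the sign of $Z\otimes I+X\otimes M_i$, whose eigenvalues have modulus at least one. Each $G_c$ is the average of the unitaries $e^{\pm\sqrt{-1}\arccos G_c}$, which are diagonal in a product basis and cost $O(2^n)$ gates~\cite{bullock}. So this operator has a block encoding of size $O(2^n)$ with constant normalization. Given such an encoding and a constant spectral gap around zero, the sign can be measured to error $\epsilon$ with $O(\log(1/\epsilon))$ uses~\cite{gilyen}.

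Hence $O(2^n\log(1/\epsilon))$ gates serve one client with no shared circuit at all. At constant accuracy, a shared circuit placed first saves the heads at most a factor $O(n)$. A shared circuit of the same order of size, placed after two selector qubits, serves all three clients.

These results have limits. The constant $\gamma$ is small and unoptimized, and the separation is asymptotic in $n$. It therefore predicts no particular gain on the five-qubit benchmarks of~\cite{pas}. Theorem~\ref{thm:lower} concerns single-shot prediction, whereas Theorem~\ref{thm:upper} holds for any number of shots. Finally, SEL-QFL relies on label skew and reveals class-wise sums to the server, for which we make no formal privacy claim.

\section{Conclusion}

This paper presents SEL-QFL, which personalizes QFL through a short selector placed before the shared circuit. In one round, it gives every client a Macro-F1 close to the best in a library that may include all PAS-QFL models or all quantum measurements. Private heads placed after the shared circuit provably cannot do the same: for single-shot binary classification, small heads serve two clients, but three clients can require exponentially large ones. Open directions include extending the separation to repeated shots, determining the largest possible gap, and testing SEL-QFL on hardware.

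\end{document}
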